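\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,framed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openQuestion}[theorem]{Open Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\uR}{\underline{\R}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\kerv}{\operatorname{kerv}}
\newcommand{\SKK}{\mathrm{SKK}}

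\title[Vector fields on projective Stiefel manifolds]{Vector fields on projective Stiefel manifolds and the parity of the Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of Korba\v{s} and Zvengrowski of whether span and stable span agree for the projective Stiefel manifolds $X_{n,k}$. The obstruction to destabilising a family of vector fields is computed by the Euler characteristic of a bounding manifold, as are the splittings of the $\SKK$ sequence. We determine when this obstruction can be altered, using Steenrod squares, real $K$-theory and the Adams conjecture.

The answer to the problem is negative. For every odd $n\geq 9$ the span of $X_{n,2}$ is smaller than its stable span: the first is $O(\log n)$ and the second is at least $n-2$. The span equals $7$ for all $n\geq 11$ with $n\equiv\pm3 \pmod 8$. We compute it in infinitely many further congruence classes, and to within $4$ for all odd $n\geq 9$. For $k\geq 2$, these are the only orientable projective Stiefel manifolds for which span and stable span differ.
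\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{span} of a closed connected manifold $M$ is the maximal number of pointwise linearly independent vector fields on it. Its \emph{stable span} $\spn^0M$ is the largest $r$ for which $TM\oplus\uR$ has $r+1$ independent sections. The stable span depends only on the stable tangent bundle, so it is usually the more accessible of the two, and one would like to know when they agree.

Koschorke showed that they agree in even dimensions whenever $\chi(M)=0$ \cite[Theorem 20.1]{Kos}. In odd dimensions the comparison is governed by a Kervaire semi-characteristic in the classical cases: stably parallelisable manifolds \cite{BK}, manifolds of dimension $1$ modulo $4$ with $w_1^2=0$, and spin manifolds of dimension $3$ modulo $8$ \cite[\S 20]{Kos}. We refer to \cite{KZ94,San} for surveys.

A much studied family is that of the \emph{projective Stiefel manifolds}
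\[
X_{n,k}=V_{n,k}/\{\pm1\},\qquad 2\leq k<n,
\]
where $V_{n,k}$ is the space of orthonormal $k$-frames in $\R^n$. If $\xi$ denotes the line bundle of the double cover, then $TX_{n,k}\oplus\uR^{k(k+1)/2}\cong nk\xi$ \cite{Lam}. Since $\xi$ is pulled back from $\RP^{n-1}$, the stable span is at least
\[
\ell_{n,k}=\big(\text{maximal number of independent sections of $nk\xi$ over $\RP^{n-1}$}\big)-\tbinom{k+1}{2}.
\]
For example $\ell_{n,2}\geq n-2$. Korba\v{s} and Zvengrowski proved that span and stable span agree for a number of congruence classes of $(n,k)$, which raised the question of whether they always do \cite{KZ94,KZ96}. The weaker inequality $\spn X_{n,k}\geq\ell_{n,k}$ is known except when $k=2$ and $n$ is odd, see \cite{BKZ}. We address both questions.

\begin{leftbar}
\textit{Does $\spn X_{n,2}\geq \ell_{n,2}$ hold for odd $n$? If not, what is the span of $X_{n,2}$?}
\end{leftbar}

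\begin{leftbar}
\textit{For which $n$ and $k$ is the span of $X_{n,k}$ equal to its stable span?}
\end{leftbar}

Our starting point is an idea from the computation of $\SKK$ groups by Hoekzema, Stehouwer and Vesel\'a. They show that an additive $\Z/2$-valued invariant $\kappa$ of odd-dimensional manifolds with tangential structure splits the $\SKK$ sequence exactly when
\begin{equation}\label{eq:skk}
\kappa(\partial W)\equiv\chi(W)\pmod 2
\end{equation}
for all $W$ with that structure \cite[Theorem A]{HSV}. They also show that the Kervaire semi-characteristic misses this identity by the rank of the intersection form of $W$. The obstruction to turning stable vector fields into actual ones satisfies \eqref{eq:skk}. For odd $n$, the manifold $X_{n,2}$ bounds the tangent disc bundle of $\RP^{n-1}$, whose Euler characteristic and mod $2$ intersection form both have odd parity. The obvious stable vector fields are therefore obstructed, even though the mod $2$ semi-characteristic vanishes. Most of the work lies in deciding whether a different choice of stable vector fields can remove the obstruction.

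\subsection{Results for two-frames and odd \texorpdfstring{$n$}{n}}

Write $\nu(t)$ for the $2$-adic valuation of $t$. Let $\rho(t)=8i+2^j$, where $\nu(t)=4i+j$ and $0\leq j\leq3$, be the Hurwitz--Radon number. For odd $n$ we denote by $N$ whichever of $n-1$ and $n+1$ is divisible by $4$.

\begin{thmx}[Section \ref{sec:two}]\label{thmA}
For $n=3,5,7$ the span of $X_{n,2}$ equals its stable span. For every odd $n\geq9$ we have
\[
\rho(2N)-1\leq\spn X_{n,2}\leq\rho(4N)-1
\]
and $\spn X_{n,2}<\ell_{n,2}\leq\spn^0X_{n,2}$.
\end{thmx}

The two bounds differ by at most $4$. Each of them is attained infinitely often.

\begin{thmx}[Section \ref{sec:two}]\label{thmB}
Let $n\geq 11$ be odd.
\begin{enumerate}[label=(\roman*)]
\item If $n\equiv\pm3\pmod 8$, then $\spn X_{n,2}=7$.
\item If $\nu(N)\geq5$, then $\spn X_{n,2}\geq\rho(2N)$. If moreover $\nu(N)\equiv2,3\pmod4$, then $\spn X_{n,2}=\rho(2N)=\rho(4N)-1$.
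\end{enumerate}
\end{thmx}

\begin{table}[h]\centering
\begin{tabular}{|l|ccccccccc|}\hline
$\nu(N)$&2&3&4&5&6&7&8&9&10\\ \hline
$\spn X_{n,2}$&7&8--9&9--11&12--15&16&17&18--19&20--23&24\\ \hline
\end{tabular}
\medskip
\caption{The span of $X_{n,2}$ for odd $n\geq9$. Where a range is given, the exact value is not determined here.}\label{tab}
\end{table}

Byun, Korba\v{s} and Zvengrowski proved the equality of span and stable span for $n=3,5$ \cite[Corollary 2.3]{BKZ}. They also approached the lower bound for further odd $n$, under an arithmetic condition on $n$, through Sutherland's Browder--Dupont invariant. Theorem \ref{thmA} is incompatible with the inequality $\spn X_{n,2}\geq\ell_{n,2}$ for any odd $n\geq 9$. For $n\equiv\pm3\pmod8$ its failure can be checked directly from Wu's formula, see Proposition \ref{prop:wu}.

\subsection{Results for other Stiefel quotients}

\begin{thmx}[Section \ref{sec:other}]\label{thmC}
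Let $2\leq k<n$ and suppose that $X_{n,k}$ is orientable or of even dimension. Then $\spn X_{n,k}\neq\spn^0X_{n,k}$ if and only if $k=2$ and $n\geq9$ is odd.
\end{thmx}

The case not covered is $n$ odd and $k\equiv3\pmod4$. The gap between span and stable span also occurs for simply connected spin manifolds.

\begin{thmx}[Section \ref{sec:other}]\label{thmD}
Let $\K=\C$ or $\HH$, let $\delta=\dim_\R\K$, and let $n\geq11$ with $n\equiv\pm3\pmod8$. The unit tangent bundle $M$ of $\K\mathbb P^{n-1}$ satisfies
\[
\spn M\leq8\delta-1,\qquad\spn^0M\geq\delta(n-1)-1.
\]
Its Kervaire semi-characteristics over $\Z/2$ and over $\Q$ both vanish.
\end{thmx}

\section{Stable vector fields and the parity of the Euler characteristic}

\subsection{Background on stable vector fields}

Throughout, $M$ is a closed connected manifold of odd dimension $d$. We put $D=d+1$ and $E=TM\oplus\uR$, and write $z$ for the section $(0,1)$ of $E$. The material of this subsection is classical, compare \cite{BK,Kos}.

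The pullback of $E$ to $M\times I$ is the tangent bundle. Hence a generic homotopy between nowhere vanishing sections $s,s'$ of $E$ has a signed count of zeros $\Delta(s,s')\in\Z$. This count is additive under concatenation. By obstruction theory, it vanishes if and only if $s$ and $s'$ are homotopic through nowhere vanishing sections.

\begin{definition}
A \emph{stable $r$-field} on $M$ is an orthonormal frame $u=(u_0,\dots,u_r)$ of sections of $E$. Its \emph{defect} is
\[
\kappa(u)=\Delta(u_0,z)\bmod 2\in\Z/2.
\]
\end{definition}

Discarding the last vectors of $u$ does not change the defect.

\begin{lemma}\label{lem:defect}
We have $\spn M\geq r$ if and only if $M$ has a stable $r$-field of defect $0$. If $r<\rho(D)$ and $\spn^0M\geq r$, then $\spn M\geq r$.
\end{lemma}

\begin{proof}
Orthonormal vector fields $u_1,\dots,u_r$ give the stable $r$-field $(z,u_1,\dots,u_r)$, which has defect $0$.

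Conversely, a stable $r$-field $u$ can be modified on a small disc by any element of $\pi_d(V_{D,r+1})$. This changes $\Delta(u_0,z)$, up to sign, by the image of that element in $\pi_d(S^d)=\Z$. The clutching function of $TS^D$ provides an element with image $2$. If $r<\rho(D)$, then $V_{D,r+1}\to S^d$ has a section, so there is an element with image $1$. Under either hypothesis we can therefore arrange that $\Delta(u_0,z)=0$. A homotopy from $u_0$ to $z$ lifts to a homotopy of frames. At its end, the remaining $r$ vectors lie in $z^\perp=TM$.
\end{proof}

\subsection{Relative Stiefel--Whitney classes}

Suppose that $M=\partial W$ with $W$ compact. Identify $E$ with $TW|_M$ so that $z$ is the outward normal. A stable $r$-field $u$ lifts the classifying map of $TW$ to $BO_{D-r-1}$ over $M$. Now $H^*(BO_D,BO_{D-r-1};\Z/2)$ is the ideal of $H^*(BO_D;\Z/2)$ generated by the $w_j$ with $j\geq D-r$. Pulling back gives Kervaire's relative classes \cite{Ker}
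\[
\omega_j\in H^j(W,M;\Z/2),\qquad D-r\leq j\leq D.
\]
They map to $w_j(W)$, and by naturality they satisfy Wu's formula
\begin{equation}\label{eq:wu}
\Sq^i\omega_j=\sum_{t=0}^i\binom{j-i+t-1}{t}w_{i-t}(W)\,\omega_{j+t}\qquad(i<j,\ i+j\leq D).
\end{equation}

\begin{lemma}\label{lem:bounding}
We have $\kappa(u)\equiv\chi(W)+\langle\omega_D,[W,M]\rangle\pmod 2$. In particular, if $u$ extends to a frame over $W$, then $\kappa(u)\equiv\chi(W)\pmod2$.
\end{lemma}

\begin{proof}
The number $\langle\omega_D,[W,M]\rangle$ is the parity of the number of zeros of a generic extension of $u_0$ over $W$. Attach a collar carrying a generic homotopy from $u_0$ to $z$, and apply the Poincar\'e--Hopf theorem.
\end{proof}

\begin{remark}\label{rem:kerv}
The second statement is the identity \eqref{eq:skk} for manifolds with a stable $r$-field. By contrast, if $W$ is orientable over a field $F$, then
\[
\kerv_F(M)\equiv\chi(W)+\operatorname{rank}\big(H_{D/2}(W;F)\to H_{D/2}(W,M;F)\big)\pmod 2,
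\]
see \cite[Section 4.2]{HSV}. So the defect of a frame that extends over $W$ differs from $\kerv_F(M)$ whenever this rank is odd.
\end{remark}

\subsection{Projective Stiefel manifolds as boundaries}

Let $W_{n,k}$ be the space of tuples $(v_1,\dots,v_k)$ of pairwise orthogonal vectors in $\R^n$ with $|v_1|=\dots=|v_{k-1}|=1$ and $|v_k|\leq1$, modulo simultaneous change of sign. It is a disc bundle over $X_{n,k-1}$ with boundary $X_{n,k}$, where $X_{n,1}=\RP^{n-1}$. Put
\[
a=nk,\qquad b=\tbinom{k+1}{2}-1.
\]
The double cover of $W_{n,k}$ is cut out of $\R^a$ transversally by $b$ equations and one inequality, all invariant under the sign change. Therefore
\begin{equation}\label{eq:tangent}
TW_{n,k}\oplus\uR^b\cong a\xi,\qquad D=\dim W_{n,k}=a-b.
\end{equation}

\begin{lemma}\label{lem:standard}
Suppose that $X_{n,k}$ has odd dimension. Then it has a stable $(D-n)$-field whose defect is $1$ if $k=2$ and $n$ is odd, and $0$ otherwise. Moreover, $X_{9,2}$ has a stable $13$-field of defect $1$, and $\ell_{9,2}\geq13$.
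\end{lemma}

\begin{proof}
Over $\RP^{n-1}$ we have $a\xi\cong\eta\oplus\uR^{a-n+1}$ for some bundle $\eta$ of rank $n-1$. By \eqref{eq:tangent}, the bundle $TW_{n,k}$ is stably isomorphic to the pullback of $\eta\oplus\uR^{D-n+1}$ along $[v_1]\colon W_{n,k}\to\RP^{n-1}$. Both bundles have rank $D$, and $W_{n,k}$ retracts onto a complex of dimension less than $D$, so they are isomorphic. This gives a $(D-n+1)$-frame over all of $W_{n,k}$.

By Lemma \ref{lem:bounding}, its restriction to the boundary has defect $\chi(X_{n,k-1})$ modulo $2$. For $k\geq3$ this is zero, since rotating the first two vectors is a circle action on $X_{n,k-1}$ without fixed points. For $k=2$ it is $\chi(\RP^{n-1})$.

Over $\RP^8$ we have $16(\xi-1)=0$, so $18\xi\cong2\xi\oplus\uR^{16}$. The same argument with $\eta=2\xi$ gives the last statement.
\end{proof}

\section{Changing the defect}

From now on $\lambda$ denotes the tautological line bundle over $\RP^r$, and $\xi$ the one over $\RP^\infty$. Let $\phi(r)$ be the number of integers $0<s\leq r$ with $s\equiv0,1,2,4\pmod8$. By \cite[Theorem 7.4]{Ada62}, the group $\widetilde{KO}(\RP^r)$ is cyclic of order $2^{\phi(r)}$, generated by $\lambda-1$. The Adams operation $\psi^3$ fixes real line bundles, so it acts trivially on this group. We have $t(\lambda-1)=0$ if and only if $r<\rho(t)$.

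\subsection{The if and only if criterion for changing the defect}

The construction in this subsection is a form of the singularity and Euler class methods of Koschorke \cite{Kos} and Crabb--James \cite{CJ}.

Let $B$ be a connected CW complex and let $E$ be a virtual vector bundle over it. The virtual bundle $V=(\lambda-1)\otimes E$ over $\RP^r\times B$ has rank $0$. Let $F(B,E)$ be the parametrised spectrum over $\RP^r$ whose fibre at $p$ is the Thom spectrum of $V|_{\{p\}\times B}$. Each fibre is equivalent to $\Sigma^\infty B_+$ and has $\pi_0\cong\Z$. So a section has a \emph{degree}, well defined up to sign. We write $\Gamma$ for spectra of sections.

\begin{definition}
An \emph{$r$-switch} for $(B,E)$ is an element of $\pi_0\Gamma(\RP^r;F(B,E))$ of odd degree.
\end{definition}

A map $g\colon B'\to B$ sends $r$-switches for $(B',g^*E)$ to $r$-switches for $(B,E)$. If $g$ is $r$-connected, then so is the induced map on the fibres of $F$. In that case every $r$-switch for $(B,E)$ lifts to one for $(B',g^*E)$.

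\begin{proposition}\label{prop:switch}
Let $u$ be a stable $r$-field on $M$.
\begin{enumerate}[label=(\roman*)]
\item If there is a stable $r$-field $u'$ with $\kappa(u')\neq\kappa(u)$, then $(M,E)$ has an $r$-switch.
\item If $2r<d$ and $(M,E)$ has an $r$-switch, then there is a stable $r$-field $u'$ with $\kappa(u')\neq\kappa(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A frame $u$ is an isometric embedding $\uR^{r+1}\to E$. Restricting it to lines gives a unit section $\hat u$ of $\operatorname{Hom}(\lambda,E)\cong\lambda\otimes E$ over $\RP^r\times M$. Given another unit section $s$, choose a homotopy from $\hat u$ to $s$ through arbitrary sections, and collapse the complement of the open unit disc in each fibre. This defines a stable difference class in
\[
\pi_1\Gamma(\RP^r\times M;S^{\lambda\otimes E})\cong\pi_0\Gamma(\RP^r;F(M,E)).
\]
The isomorphism is Atiyah duality $\Gamma(M;S^U)\simeq M^{U-TM}$, applied over each point of $\RP^r$, together with $E=TM\oplus\uR$. Take $s=\hat u'$ and restrict to the first coordinate line in $\RP^r$. There the degree counts the zeros of a homotopy from $u_0$ to $u_0'$, so it is $\pm\Delta(u_0,u_0')$. This proves (i).

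For (ii), write $\lambda\otimes E=\uR\hat u\oplus E'$. The unit sphere bundle of $\lambda\otimes E$, based at $\hat u$, is then $S^{E'}$. Up to sign, the difference class of $s$ is the stabilisation of $s$ as a section of $S^{E'}$. The fibres are $d$-spheres and the base has dimension $d+r\leq2d-1$. By the Freudenthal theorem, every stable class therefore comes from some $s$.

We can regard $s$ as a section of a bundle over $M$ whose fibre is the space of odd maps $S^r\to S^d$. The inclusion of $V_{D,r+1}$ into this space is $(2(d-r)-1)$-connected \cite[Lemma 1.1]{HH}. As $d\leq2(d-r)-1$, the section $s$ is homotopic to $\hat u'$ for some frame $u'$. If the difference class has odd degree, then $\kappa(u')\neq\kappa(u)$.
\end{proof}

By \eqref{eq:tangent}, we are led to the pair $(\RP^\infty,a\xi-b)$. For this pair we write
\[
D=a-b,\qquad D'=a+b,\qquad F=F(\RP^\infty,a\xi-b).
\]
The constant map and the inclusion $\RP^r\to\RP^\infty$ pull $a\xi-b$ back to $D$ and to $a\lambda-b$ respectively. Since $(\lambda-1)\lambda=-(\lambda-1)$, their graphs induce maps over $\RP^r$
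\begin{equation}\label{eq:graphs}
S^{D(\lambda-1)}\longrightarrow F\longleftarrow S^{-D'(\lambda-1)},
\end{equation}
both of degree $\pm1$ on fibres. If one of these two sphere bundles is trivial, its unit section gives a switch. This proves the following.

\begin{lemma}\label{lem:clifford}
If $r<\max(\rho(D),\rho(D'))$, then $(\RP^\infty,a\xi-b)$ has an $r$-switch.
\end{lemma}

\subsection{An obstruction in real \texorpdfstring{$K$}{K}-theory}

We recall the cannibalistic classes of Bott and Adams \cite[\S5]{Ada65}. For a $\operatorname{Spin}(8j)$-bundle with $KO$-Thom class $U$, the class $\psi^3U/U$ is associated to a virtual representation. Its character on a rotation with eigenvalues $z_i^{\pm1}$ is $\prod_i(z_i+1+z_i^{-1})$.

Let $G$ be an elementary abelian $2$-group. Let $V$ be a virtual real representation of dimension $0$ whose associated bundle over $BG$ is spin. Write $V$ as a difference of spin representations of dimension divisible by $8$. The ring $RO(G)_{(2)}$ is local, so elements of odd rank are invertible in it. It follows that in $2$-local $KO$-theory
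\begin{equation}\label{eq:cannibal}
\psi^3U=\gamma U,\qquad\text{where }\gamma\in RO(G)_{(2)}\text{ has character }\gamma(g)=(-3)^{\dim V^g/2}.
\end{equation}
We will also use that $\nu(3^j-1)=\nu(j)+2$ for even $j\neq0$.

\begin{proposition}\label{prop:KO}
Let $a>b\geq0$ be even, and suppose that $(\RP^\infty,a\xi-b)$ has an $r$-switch with $r\geq2$. Then $D$ and $D'$ are divisible by $4$, and
\[
r<\rho(2^{\mu+1}),\qquad\text{where }\mu=\max(\nu(D),\nu(D')).
\]
\end{proposition}

\begin{proof}
A switch induces a stable map $s\colon\RP^r_+\to(\RP^r\times\RP^\infty)^V$. In any multiplicative cohomology theory, $s^*$ is linear over the cohomology of $\RP^r$, because $s$ comes from a section.

Let $\alpha=w_1(\lambda)$ and $x=w_1(\xi)$. We have
\[
w(V)=(1+\alpha+x)^a(1+x)^{-a}(1+\alpha)^{-b},
\]
so $w_1(V)=0$ and $w_2(V)=\frac D2\alpha^2$. The mod $2$ Thom class pulls back to $1$, since the degree is odd. Applying $\Sq^2$ gives $\frac D2\alpha^2=0$. Thus $4$ divides $D$ and $D'=D+2b$, and $V$ is spin.

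We now work in $2$-local $KO$-theory. View $V=a\lambda\xi-a\xi-b\lambda+b$ as a virtual representation of $G=(\Z/2)^2$. The dimension of $V^g$ is $0$ if $\lambda(g)=1$. If $\lambda(g)=-1$, it is $-D$ when $\xi(g)=1$ and $D'$ when $\xi(g)=-1$. Put $A=3^{-D/2}$ and $A'=3^{D'/2}$. Comparing characters in \eqref{eq:cannibal} gives
\begin{align*}
(\gamma-1)(1+\xi)&=\tfrac{A-1}{2}(1-\lambda)(1+\xi),\\
(\gamma-1)(1-\xi)&=\tfrac{A'-1}{2}(1-\lambda)(1-\xi).
\end{align*}
The two coefficients have valuations $\nu(D)$ and $\nu(D')$.

For $y\in RO(G)_{(2)}$, set $\Phi(y)=s^*(yU)\in KO(\RP^r)_{(2)}$. The operation $\psi^3$ fixes both $y$ and $\Phi(y)$, so $\Phi((\gamma-1)y)=0$. Taking $y=1\pm\xi$, we obtain
\[
2^\mu(1-\lambda)\Phi(1+\xi)=0=2^\mu(1-\lambda)\Phi(1-\xi).
\]
Adding these gives $2^{\mu+1}(1-\lambda)\Phi(1)=0$. The rank of $\Phi(1)$ is the degree of the switch, so $\Phi(1)$ is a unit. Hence $2^{\mu+1}(1-\lambda)=0$ on $\RP^r$, as required.
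\end{proof}

\subsection{A switch from the Adams conjecture}

There is a factor of $2$ between Lemma \ref{lem:clifford} and Proposition \ref{prop:KO}. We now show that it cannot be removed in general, by playing the two maps in \eqref{eq:graphs} against each other. The vanishing of elements of the image of $J$ in stunted projective spaces, on which this rests, also appears in the classification of those spaces by Davis and Mahowald \cite{DM}.

\begin{proposition}\label{prop:adams}
Let $n$ be odd with $\nu(N)\geq5$, and put $q=\rho(2N)$. Then $(\RP^\infty,2n\xi-2)$ has a $q$-switch.
\end{proposition}

\begin{proof}
Let $f=\phi(q)=\nu(N)+2$, and note that $q\geq12$. We have $D=2n-2$ and $D'=2n+2$. So over $\RP^q$ the two maps in \eqref{eq:graphs} take the form
\[
\sigma\colon S^\theta\to F,\qquad\sigma'\colon S^{t(\lambda-1)}\to F,
\]
where $\theta=2^{f-1}(\lambda-1)$ and $t\equiv4\pmod8$.

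The class $\theta$ vanishes on $\RP^{q-1}$, so it is the pullback of some $g\in\widetilde{KO}(S^q)$ under the collapse map. Thus $S^\theta$ has a section $s_0$ of degree $1$ over $\RP^{q-1}$ whose obstruction on the top cell is $\pm J(g)\in\pi^s_{q-1}$.

Suppose that $S^{t(\lambda-1)}$ has a section $v$ over $\RP^{q-1}$ of degree $0$, with obstruction $cJ(g)$ for some odd $c$. On a fibre, both $\sigma$ and $\sigma'$ are, up to sign, the inclusion of the bottom cell into $\Sigma^\infty\RP^\infty_+$. For a suitable sign, the section $c\,\sigma s_0\pm\sigma'v$ then has vanishing obstruction. Its extension over $\RP^q$ is a switch. It remains to construct $v$.

Let $Y$ be the Thom spectrum of $-t(\lambda-1)$ over the pair $(\RP^q,\RP^{q-8})$, and let $p\colon Y\to S^q$ be the collapse onto the top cell. The triple $(\RP^q,\RP^{q-1},\RP^{q-8})$ gives an exact sequence
\[
\pi_0\Gamma(\RP^{q-1},\RP^{q-8};S^{t(\lambda-1)})\longrightarrow\pi^s_{q-1}\xrightarrow{\ p^*\ }[Y,S^1],
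\]
whose first map is the obstruction. Sections vanishing on $\RP^{q-8}$ have degree $0$. So we must show that $p^*$ kills an odd multiple of $J(g)$.

We first show that $p^*g$ lies in the image of $\psi^3-1$. The image of $KO(\RP^q,\RP^{q-8})$ in $KO(\RP^q)$ is generated by $y=2^{f-4}(\lambda-1)$ and has order $16$. Since $q\equiv0,1,2,4\pmod 8$, the bottom cell of $\RP^q/\RP^{q-8}$ has dimension not divisible by $4$. The Atiyah--Hirzebruch spectral sequence then shows that $KO(\RP^q,\RP^{q-8})$ has order at most $16$. It therefore injects into $KO(\RP^q)$. By the Thom isomorphism, $\widetilde{KO}(Y)\cong\Z/16$ is generated by $yU$, and $p^*g=\theta U=8yU$. We have $\psi^3y=y$ and $\lambda y=-y$, so \eqref{eq:cannibal} gives
\[
(\psi^3-1)(yU)=(3^{t/2}-1)\,yU=8yU=p^*g.
\]
Here we used that $\nu(3^{t/2}-1)=3$.

Next, $\RP^q/\RP^{q-8}$ is the Thom space of $(q-7)\lambda$ over $\RP^7$, and $8(\lambda-1)=0$ on $\RP^7$. Hence $Y$ is the suspension spectrum of the Thom space of $(q-11)\lambda\oplus\uR^4$ over $\RP^7$. This space is a suspension $\Sigma Y'$ of a finite connected complex, and $p$ is, up to sign, the suspension of the collapse $Y'\to S^{q-1}$.

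The Adams conjecture \cite{Qui} states that for a class $\zeta$ in the real $K$-theory of a finite complex, $3^e(\psi^3\zeta-\zeta)$ is stably fibre homotopy trivial for some $e$. So the spherical fibration of $p^*(3^eg)$ over $\Sigma Y'$ is stably trivial. Its clutching function
\[
Y'\longrightarrow S^{q-1}\xrightarrow{\ 3^eg\ }SO\xrightarrow{\ J\ }\Omega^\infty_1S^\infty
\]
is therefore nullhomotopic. This says that $p^*(3^eJ(g))=0$, which completes the proof.
\end{proof}

\section{The span of \texorpdfstring{$X_{n,2}$}{X(n,2)} for odd \texorpdfstring{$n$}{n}}\label{sec:two}

\subsection{A computation with Wu's formula}

Let $\K=\R,\C$ or $\HH$, with real dimension $\delta$. Let $n$ be odd and put $m=n-1$. Let $W$ be the unit disc bundle of $T\K\mathbb P^m$ and let $M=\partial W$. Then $\chi(W)$ is odd. For $\K=\R$ we have $W=W_{n,2}$ and $M=X_{n,2}$.

\begin{proposition}\label{prop:wu}
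\begin{enumerate}[label=(\roman*)]
\item If $n\geq11$ and $n\equiv\pm3\pmod8$, then every stable $8\delta$-field on $M$ has defect $1$. In particular, $\spn M\leq8\delta-1$.
\item Every stable $6$-field on $X_{7,2}$ has defect $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x$ generate $H^\delta(W;\Z/2)$ and let $U\in H^{\delta m}(W,M;\Z/2)$ be the Thom class. We have $w(W)=(1+x)^{2n}$ and $\Sq U=(1+x)^nU$. The classes $Ux^{j-m}$ for $m\leq j\leq2m$ form a basis of $H^*(W,M;\Z/2)$, and
\[
\Sq(Ux^{j-m})=Ux^{j-m}(1+x)^{j+1}.
\]
Write the relative classes of the given stable field as $\omega_{\delta j}=e_jUx^{j-m}$ with $e_j\in\Z/2$. They are defined for $j\geq2m-8$ in case (i) and for $j\geq6$ in case (ii). In both cases this forces $j\geq m$. The relative classes in degrees not divisible by $\delta$ vanish.

Since $\binom{\delta h-1}{\delta t}\equiv\binom{h-1}{t}\pmod 2$, formula \eqref{eq:wu} for $\Sq^{\delta i}\omega_{\delta j}$ becomes
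\begin{equation}\label{eq:e}
\binom{j+1}{i}e_j=\sum_{t=0}^i\binom{j-i+t-1}{t}\binom{2n}{i-t}e_{j+t}\qquad(i<j,\ i+j\leq2m).
\end{equation}
For $i=1$ this reads $(j+1)(e_j+e_{j+1})=0$. For $i=2$ it reads $\binom{j-1}{2}(e_j+e_{j+2})=0$. Thus
\begin{equation}\label{eq:chain}
e_j=e_{j+1}\ \text{ for $j$ even},\qquad e_j=e_{j+2}\ \text{ for }j\equiv0,3\pmod4.
\end{equation}
Next take $i=4$ and $j=2m-4$. Then $j\equiv4\pmod 8$ if $n\equiv1\pmod4$, and $j\equiv0\pmod8$ if $n\equiv3\pmod4$. We obtain
\begin{equation}\label{eq:four}
e_{2m-4}=\begin{cases}0&n\equiv1\pmod4,\\ e_{2m}&n\equiv3\pmod4.\end{cases}
\end{equation}

In case (i), as $4$ divides $2m$, the relations \eqref{eq:chain} give
\[
e_{2m-8}=e_{2m-6}=e_{2m-5}=e_{2m-3}=e_{2m-4}.
\]
Now take $i=8$ and $j=2m-8$ in \eqref{eq:e}. If $n\equiv5\pmod8$, then $j\equiv0\pmod{16}$ and we find $0=e_{2m-8}+e_{2m}$. So $e_{2m}=e_{2m-4}=0$ by \eqref{eq:four}. If $n\equiv3\pmod8$, then $j\equiv12\pmod{16}$ and we find $e_{2m-8}=e_{2m-4}+e_{2m}$. So again $e_{2m}=0$. By Lemma \ref{lem:bounding} the defect is $1$, and the bound on the span follows from Lemma \ref{lem:defect}.

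In case (ii), the class $\omega_6$ maps to $w_6(W)=\binom{14}{6}x^6\neq0$, so $e_6=1$. By \eqref{eq:chain} and \eqref{eq:four} we have $e_6=e_7=e_9=e_8=e_{12}$. By Lemma \ref{lem:bounding} the defect is $1+1=0$.
\end{proof}

\subsection{Upper and lower bounds}

For $X_{n,2}$ we have $d=2n-3$, $D=2n-2$ and $D'=2n+2$. One of $D,D'$ equals $2N$ and the other is $4$ modulo $8$.

\begin{lemma}\label{lem:lower}
Let $n$ be odd and $r\leq n-2$. If $(\RP^\infty,2n\xi-2)$ has an $r$-switch, then $\spn X_{n,2}\geq r$.
\end{lemma}

\begin{proof}
The classifying map $X_{n,2}\to\RP^\infty$ of $\xi$ has homotopy fibre $V_{n,2}$, so it is $(n-2)$-connected. The switch therefore lifts to $(X_{n,2},E)$. Lemma \ref{lem:standard} provides a stable $r$-field of defect $1$. As $2r<d$, Proposition \ref{prop:switch}(ii) provides one of defect $0$. Now apply Lemma \ref{lem:defect}.
\end{proof}

We record that
\begin{equation}\label{eq:range}
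\rho(4N)\leq n-2\qquad\text{for }n\geq15\text{ with }n\equiv\pm1\pmod8.
\end{equation}
For $n=15,17$ we have $\rho(4N)=12$. For $n\geq23$, the estimate $\rho(2^j)\leq2j+2$ gives $\rho(4N)\leq2\log_2(n+1)+6\leq n-2$.

\begin{proof}[Proof of Theorem \ref{thmA}]
For $n=3,5$ we have $\rho(D)=D$, and the claim follows from Lemma \ref{lem:defect}. For $n=7$ we have $D'=16$, so Lemmas \ref{lem:clifford} and \ref{lem:lower} give $\spn X_{7,2}\geq5$. Every stable $r$-field with $r\geq6$ has defect $0$ by Proposition \ref{prop:wu}(ii). Hence span and stable span agree.

Now let $n\geq9$. For $n=9$, the lower bound $\rho(16)-1=8$ follows from Lemmas \ref{lem:defect} and \ref{lem:standard}. For $n\geq11$ we have $\rho(2N)-1\leq n-2$. This follows from \eqref{eq:range} if $n\equiv\pm1\pmod8$, and otherwise from $\rho(2N)=8$. So the lower bound follows from Lemmas \ref{lem:clifford} and \ref{lem:lower}.

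For $n\equiv\pm3\pmod8$, Proposition \ref{prop:wu}(i) gives $\spn X_{n,2}\leq7$. This is less than both $\rho(4N)=9$ and $n-2\leq\ell_{n,2}$.

For $n\equiv\pm1\pmod8$, put $r=\rho(4N)$. There is a stable $r$-field of defect $1$, and $r\leq\ell_{n,2}$. For $n\geq15$ this follows from Lemma \ref{lem:standard} and \eqref{eq:range}. For $n=9$ we have $r=10$, and it follows from the last part of that lemma. Suppose that $\spn X_{n,2}\geq r$. Then there is also a stable $r$-field of defect $0$. By Proposition \ref{prop:switch}(i) we obtain an $r$-switch for $(X_{n,2},E)$, and hence one for $(\RP^\infty,2n\xi-2)$. This contradicts Proposition \ref{prop:KO}, in which $\mu=\nu(2N)$. So $\spn X_{n,2}<\rho(4N)\leq\ell_{n,2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In case (i) we have $\rho(2N)-1=7$, and we combine Theorem \ref{thmA} with Proposition \ref{prop:wu}(i). In case (ii), the inequality follows from Proposition \ref{prop:adams}, Lemma \ref{lem:lower} and \eqref{eq:range}. If $\nu(N)\equiv2,3\pmod4$, then $\rho(4N)=\rho(2N)+1$, so the upper bound of Theorem \ref{thmA} is attained.
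\end{proof}

\section{Other Stiefel quotients}\label{sec:other}

\subsection{Orientable projective Stiefel manifolds}

For the remaining orientable manifolds, Proposition \ref{prop:KO} works in the opposite direction. The standard stable field has defect $0$, and so no long stable field can have defect $1$.

\begin{proof}[Proof of Theorem \ref{thmC}]
Since $k\geq2$, we have $\chi(X_{n,k})=0$. In even dimensions the result is therefore \cite[Theorem 20.1]{Kos}. The case of $k=2$ and $n$ odd is Theorem \ref{thmA}.

In the remaining cases $D$ is even. By \eqref{eq:tangent}, orientability means that $a=nk$ is even, so $b$ is even as well. Lemma \ref{lem:standard} gives a stable $(D-n)$-field of defect $0$. It suffices to find $r_0\leq D-n$ such that $(\RP^\infty,a\xi-b)$ has no $r_0$-switch. Indeed, Proposition \ref{prop:switch}(i) then shows that every stable $r$-field with $r\geq r_0$ has defect $0$. Taking $r=\spn^0X_{n,k}$ in Lemma \ref{lem:defect} gives the result.

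If $D\equiv2\pmod4$, we take $r_0=2$, using Proposition \ref{prop:KO}. This is allowed, since $n\geq4$ and $D\geq2n-2$. It covers the case of $k=2$ and $n$ even.

For $k=3,4$ and $nk$ even, the manifold $X_{n,k}$ has even dimension. So we are left with $k\geq5$ and $4\mid D$, and we take $r_0=\rho(2^{\mu+1})$. We must check that $r_0\leq D-n$.

For fixed $n$, the number $D$ increases with $k$. Hence $D\geq5n-14$, and $D-n\geq(4D-14)/5$. Also $b<nk/2$, so $2^\mu\leq D'<3D$. For $D\geq24$ we conclude that
\[
r_0\leq2\mu+4<2\log_2(3D)+4\leq\frac{4D-14}{5}\leq D-n.
\]
The only case with $k\geq5$, $4\mid D$ and $D<24$ is $(n,k)=(6,5)$. There $D=16$ and $D'=44$, so $r_0=\rho(32)=10=D-n$.
\end{proof}

\subsection{Complex and quaternionic examples}

\begin{proof}[Proof of Theorem \ref{thmD}]
The bound on the span is Proposition \ref{prop:wu}(i). The disc bundle $W$ has dimension $2\delta(n-1)$ and retracts onto a complex of dimension $\delta(n-1)$. So $TW$ has $\delta(n-1)$ independent sections, which gives the bound on the stable span.

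The intersection form of $W$ is the $1\times1$ matrix $(\pm n)$, and $\chi(W)=n$. As $n$ is odd, the form has rank one over both $\Z/2$ and $\Q$. By Remark \ref{rem:kerv}, both semi-characteristics of $M$ vanish.
\end{proof}

The methods above leave two things undecided.

\begin{openQuestion}
What is the exact span of $X_{n,2}$ when $\nu(N)=3$ or $\nu(N)\equiv0,1\pmod4$, that is, in the cases where our bounds give a range as in Table \ref{tab}?
\end{openQuestion}

\begin{openQuestion}
Do span and stable span agree for all $X_{n,k}$ with $n$ odd and $k\equiv3\pmod4$? Here $(\lambda-1)\otimes(a\xi-b)$ is not spin, so Proposition \ref{prop:KO} does not apply.
\end{openQuestion}

\end{document}
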